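\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{A short proof that the Dirac comb maximizes the speed of KPP fronts in stratified media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Let $b(x)$ be a nonnegative $L$-periodic measure with prescribed mass per
period. Liang, Lin and Matano proved that, for the KPP equation
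$u_t=u_{xx}+u_{yy}+b(x)f(u)+g(u)$, the minimal wave speed and the spreading
speed in every direction are largest when $b$ is a comb $h$ with one Dirac
mass per period. We give a short self-contained proof. Every admissible $b$ is
an average of translates of $h$, and the extremal inequality follows by
averaging a Riccati equation. The existence of the two speeds and the formulas
for them are obtained directly for measures, from explicit sub- and
supersolutions and without the theory of monotone semiflows. The proof also
shows that the translates of $h$ are the only maximizers of either speed.
\end{abstract}

\section{Introduction}

A population that diffuses and reproduces invades empty territory as a front,
and the speed of this front depends on how the resources are distributed.
Shigesada and her collaborators \cite{SKT,KKTS} studied this dependence for
habitats made of alternating good and poor strips. Their work leads to the
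equation
\begin{equation}\label{eq}
u_t=u_{xx}+u_{yy}+b(x)f(u)+g(u),\qquad (x,y)\in\R^2,
\end{equation}
with KPP type nonlinearities and an $L$-periodic growth rate $b\ge0$. It is
natural to ask which $b$ with a given mean value $\alpha$ makes the invasion
fastest.

For smooth periodic coefficients the speeds are well understood. G\"artner and
Freidlin \cite{GF} expressed the spreading speed of compactly supported data
through a family of principal eigenvalues. Pulsating travelling waves and the
eigenvalue formula for their minimal speed were studied by Berestycki, Hamel
\cite{BH}, Weinberger \cite{W}, Berestycki, Hamel, Nadirashvili \cite{BHN} and
Berestycki, Hamel, Roques \cite{BHR}.

The optimal growth rate, however, is not a function. Liang, Lin and Matano
showed, first on the line \cite{LLM1} and then for \eqref{eq} in \cite{LLM2},
that both speeds are maximized by the measure
\begin{equation}\label{h}
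h(x)=\alpha L\sum_{j\in\Z}\delta\big(x-(j+\tfrac12)L\big).
\end{equation}
Their proof has a linear and a nonlinear part. The linear part, imported from
\cite{LLM1}, gives the existence and continuity of the principal eigenvalue
for measures, and its extremality at $h$. The nonlinear part, which fills most
of \cite{LLM2}, relates this eigenvalue to the speeds. It develops
well-posedness in two topologies, strong comparison and sublinearity, and a
linear semiflow on exponentially growing functions, and then applies the
abstract theorems of \cite{W}.

Another approach to the linear part is Nadin's variational formula
\cite{Nadin}, which was extended to measures in \cite{LLM2} and applied to
other constraints by Mori and Xiao \cite{MX}. Once it is proved, that formula
gives the eigenvalue inequality quickly, but it does not shorten the nonlinear
part.

In this paper we replace both parts by direct arguments. For the linear part,
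we write $b=h*\nu$ with a probability measure $\nu$, and convolve the Riccati
equation of $h$ with $\nu$. The error term is a variance, and its sign gives
the inequality together with the case of equality. For the nonlinear part, we
write down a compactly supported subsolution that moves with any prescribed
subcritical velocity. It gives the spreading speed, excludes slow waves, and
identifies the limits of the waves that we construct. No result of
\cite{LLM1,LLM2} is used, nor any theorem on waves or spreading for smooth
coefficients. Besides basic real analysis, we need only the maximum principle
for the heat equation and the existence of a positive periodic eigenfunction
of an ordinary differential operator with smooth coefficients.

Several of the devices are known in other settings. Averaging the logarithms of
eigenfunctions is a classical way to prove convexity of principal eigenvalues;
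for convexity and averaging results see \cite{Pinsky,BHR,Nadin2}. Subsolutions
of the form ``exponential times cosine'' go back to Aronson and Weinberger
\cite{AW}, and in periodic media they are usually obtained by perturbing the
exponent into the complex plane \cite{BHNa}. We use instead a corrected
coordinate, which appears at the critical exponent in the work of Hamel,
Nolen, Roquejoffre and Ryzhik \cite{HNRR}. Passing from a lower bound to
convergence by a Liouville theorem, and trapping a wave with two exponentials,
are standard; see for instance \cite{BHN} and \cite{Nadin3}.

Section \ref{s:main} contains the definitions and the statements. Section
\ref{s:eig} treats the eigenvalue problem, and Section \ref{s:cauchy} the
Cauchy problem and the steady state. The theorems are proved in Section
\ref{s:proof}.

\section{Notation and main results}\label{s:main}

\subsection{Basic notation}

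Fix $L,\alpha>0$. ``Periodic'' means $L$-periodic, and $\av{\cdot}$ is the
mean over a period. We write $z=(x,y)$ and $e_\theta=(\cos\theta,\sin\theta)$.
Let $\Lb(\alpha)$ be the set of nonnegative periodic measures $b$ on $\R$ with
$b([0,L))=\alpha L$, and let $\Lambda(\alpha)$ consist of those with a $C^1$
density. By mollification, $\Lb(\alpha)$ is the weak$^*$ sequential closure of
$\Lambda(\alpha)$.

As in \cite{LLM2}, one of the following conditions is assumed.
\begin{enumerate}
\item[(F1)] $g=0$ and $f\in C^1[0,\infty)$, with $f(0)=f(1)=0$, $f'(0)>0$,
$f>0$ on $(0,1)$, $f<0$ on $(1,\infty)$, and $f(s)/s$ decreasing.
\item[(F2)] $f(s)=s$ and $g(s)=-sg_1(s)$, with $g_1\in C^1[0,\infty)$,
$g_1(0)=0$, $g_1'>0$ on $(0,\infty)$, and $g_1(\infty)=\infty$.
\end{enumerate}
Dividing $f$ by $f'(0)$ and multiplying $b$ and $\alpha$ by it, we may suppose
that $f'(0)=1$. Then in both cases
\begin{equation}\label{kpp}
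f(s)\le s,\quad g(s)\le0\quad(s\ge0),\qquad
f(s)=s+o(s),\quad g(s)=o(s)\quad(s\downarrow0).
\end{equation}

We extend $f$ and $g$ by zero to $s<0$. For a continuous function $u$,
\[
\N[u]:=u_t-\Delta u-b(x)f(u)-g(u)
\]
is a distribution. We call $u$ a subsolution where $\N[u]\le0$ and a
supersolution where $\N[u]\ge0$. A \textbf{solution} is a bounded,
nonnegative, continuous function with $\N[u]=0$, and it is \textbf{entire} if
it is defined for all $t\in\R$. We check in Section \ref{s:cauchy} that these
are the mild solutions of \cite{LLM2}, and that there is a unique positive
periodic steady state $P(x)$.

\begin{definition}
A \textbf{travelling wave} with direction $\theta$ and speed $c$ is an entire
solution $u(z,t)=\varphi(x,z\cdot e_\theta-ct)$, where $\varphi$ is periodic in
$x$, $\varphi(x,-\infty)=P(x)$ and $\varphi(x,+\infty)=0$. The
\textbf{minimal speed} $c^*(\theta;b)$ is the infimum of the $c>0$ for which
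such a wave exists.
\end{definition}

\begin{definition}\label{d:w}
A number $w=w(\theta;b)>0$ is the \textbf{spreading speed} in the direction
$\theta$ if every solution with compactly supported initial data
$u_0\not\equiv0$ satisfies, as $t\to\infty$,
\begin{align*}
\sup_{\rho\ge ct}u(\rho e_\theta,t)&\to0&&\text{for }c>w,\\
\sup_{0\le\rho\le ct}|u(\rho e_\theta,t)-P(\rho\cos\theta)|&\to0&&\text{for }0<c<w.
\end{align*}
\end{definition}

This is the usual speed along a ray, and it is the quantity computed in
\cite{LLM2}. The definition there is worded with half-planes; see Remark
\ref{r:half}.

Both speeds are determined by the following problem. Given $p\in\R$, find a
number $k$ and a periodic function $r\in L^\infty(\R)$ such that
\begin{equation}\label{ric}
r'=r^2+b-k\quad\text{in the sense of distributions},\qquad \av{r}=p.
\end{equation}
By Lemma \ref{l:ex} there is exactly one solution. We write $k=k(p,b)$ and put
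\[
K(\zeta)=K(\zeta;b):=k(p,b)+q^2\qquad\text{for }\zeta=(p,q)\in\R^2.
\]
In the notation of \cite{LLM2},
$K(\lambda e_\theta;b)=\lambda^2-\mu(\lambda,\theta,b)$.

\subsection{Main results}

In the three theorems, (F1) or (F2) holds and $\theta$ is arbitrary. The third
is our goal, and the first two are proved on the way.

\begin{theorem}[Minimal speed]\label{t:c}
Let $b\in\Lb(\alpha)$. The speeds of the travelling waves with direction
$\theta$ form the interval $[c^*(\theta;b),\infty)$, and
\begin{equation}\label{c}
c^*(\theta;b)=\min_{\lambda>0}\frac{K(\lambda e_\theta;b)}{\lambda}.
\end{equation}
\end{theorem}

\begin{theorem}[Spreading speed]\label{t:w}
Let $b\in\Lb(\alpha)$. Then $w(\theta;b)$ exists, and
\begin{equation}\label{w}
w(\theta;b)=\min_{\zeta\cdot e_\theta>0}\frac{K(\zeta;b)}{\zeta\cdot e_\theta}.
\end{equation}
\end{theorem}

Writing $\zeta=\lambda e_\phi$ turns \eqref{w} into the familiar formula
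$w(\theta;b)=\min_{|\theta-\phi|<\pi/2}c^*(\phi;b)/\cos(\theta-\phi)$.

\begin{theorem}[Optimal coefficient]\label{t:opt}
If $b\in\Lb(\alpha)$ is not a translate of $h$, in particular if
$b\in\Lambda(\alpha)$, then
\[
c^*(\theta;b)<c^*(\theta;h),\qquad w(\theta;b)<w(\theta;h).
\]
Moreover,
\begin{align*}
c^*(\theta;h)&=\max_{b\in\Lb(\alpha)}c^*(\theta;b)=\sup_{b\in\Lambda(\alpha)}c^*(\theta;b),\\
w(\theta;h)&=\max_{b\in\Lb(\alpha)}w(\theta;b)=\sup_{b\in\Lambda(\alpha)}w(\theta;b).
\end{align*}
\end{theorem}

This contains \cite[Theorem 2.18]{LLM2}, where the strict inequality is stated
for $c^*$ and $b\in\Lambda(\alpha)$ only.

\section{Analysis of the eigenvalue problem}\label{s:eig}

We begin with a comparison lemma for \eqref{ric}.

\begin{lemma}\label{l:ric}
Let $(r,k)$ solve \eqref{ric}. Suppose that $R\in L^\infty(\R)$ is periodic,
$\av{R}=p$, and
\[
R'=R^2+b-\kappa+m
\]
with $\kappa\in\R$ and $0\le m\in L^\infty(\R)$. Then $k\le\kappa$, and
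equality forces $R=r$ and $m=0$ a.e.
\end{lemma}

\begin{proof}
Suppose that $k\ge\kappa$. The measure cancels in the equation for $d=R-r$:
\[
d'-(R+r)d=m+k-\kappa\ge0.
\]
So $d$ is Lipschitz and $d(x)\exp(-\int_0^x(R+r))$ is nondecreasing. Being
periodic with mean zero, $d$ vanishes on a set $x_0+L\Z$. Hence $d\equiv0$,
which gives $m=0$ and $k=\kappa$.
\end{proof}

\begin{lemma}\label{l:ex}
For $p\in\R$ and $b\in\Lb(\alpha)$, problem \eqref{ric} has a unique solution,
and
\begin{equation}\label{bounds}
|r-p|\le\alpha L,\qquad \alpha\le k-p^2\le\alpha+\alpha^2L^2.
\end{equation}
If $p_n\to p$, $\alpha_n\to\alpha$, and $b_n\in\Lb(\alpha_n)$ converges to $b$
weakly$^*$, then $k_n\to k$ and $r_n\to r$ in $L^1_{\rm loc}$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{l:ric}. If $b$ is smooth, the Krein--Rutman
theorem gives a real $k$ and a smooth periodic $\psi>0$ with
$\psi''-2p\psi'+(p^2+b)\psi=k\psi$ (see \cite{Pinsky}). Then $r=p-\psi'/\psi$
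solves \eqref{ric}. At the maximum and the minimum of $r$ we have
$r^2=k-b\le k$. Hence $r^2\le k$ everywhere, that is, $r'\le b$.

For any solution with $r'\le b$, the total variation of $r$ over a period is
at most $2\alpha L$, and so $|r-p|\le\alpha L$. Taking the mean in \eqref{ric}
gives $k=\alpha+p^2+\av{(r-p)^2}$, and \eqref{bounds} follows.

Now let $(r_n,k_n)$ be solutions for $(p_n,b_n)$ with $r_n'\le b_n$. By
Helly's selection theorem, a subsequence converges boundedly and pointwise.
The limit solves \eqref{ric} for $(p,b)$ and satisfies $r'\le b$. With smooth
$b_n$ this proves existence and \eqref{bounds} for every measure. With general
$b_n$ it proves the continuity, because the limit is unique.
\end{proof}

The next proposition is the reason why $h$ is optimal.

\begin{pro}\label{p:avg}
Let $b\in\Lb(\alpha)$.
\begin{enumerate}
\item[\rm(a)] For every $p$ we have $k(p,b)\le k(p,h)$, with equality only if
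$b$ is a translate of $h$.
\item[\rm(b)] The function $p\mapsto k(p,b)$ is convex.
\end{enumerate}
\end{pro}

\begin{proof}
(a) Regard $\nu=b(\cdot+L/2)/(\alpha L)$ as a probability measure on $\R/L\Z$.
Then $b=h*\nu$. Let $(r,\kappa)$ solve \eqref{ric} for $(p,h)$, and put
$R=r*\nu$. Then $\av R=p$, and convolving $r'=r^2+h-\kappa$ with $\nu$ gives
$R'=R^2+b-\kappa+m$, where
\[
m(x)=(r^2*\nu)(x)-R(x)^2=\frac12\iint\big(r(x-a)-r(x-a')\big)^2\,d\nu(a)\,d\nu(a')\ge0.
\]
By Lemma \ref{l:ric}, $k(p,b)\le\kappa=k(p,h)$.

If equality holds, then $m=0$ a.e. By Fubini's theorem,
$r(\cdot-a)=r(\cdot-a')$ in $L^\infty$ for $\nu\otimes\nu$-almost all
$(a,a')$. For such pairs the equation for $r$ gives $h(\cdot-a)=h(\cdot-a')$,
so $a=a'$ in $\R/L\Z$. Thus $\nu$ is a point mass.

(b) Let $r_1,r_2$ correspond to $p_1,p_2$. Lemma \ref{l:ric} with
$R=(r_1+r_2)/2$ and $m=(r_1-r_2)^2/4$ shows that the continuous function
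$k(\cdot,b)$ is midpoint convex.
\end{proof}

Finally we return to the linear equation. Let
$\psi_p(x)=\exp\int_0^x(p-r)$. This function is periodic and Lipschitz, and
$|\log\psi_p|\le\alpha L^2$ by \eqref{bounds}. The function
$\Psi=e^{-px}\psi_p$ satisfies $\Psi'=-r\Psi$. Since $r$ has locally bounded
variation, the product rule gives $\Psi''=(r^2-r')\Psi=(k-b)\Psi$. Therefore
\begin{equation}\label{E}
E_\zeta(z,t):=e^{K(\zeta)t-\zeta\cdot z}\,\psi_p(x)\qquad\text{solves}\qquad
E_t=\Delta E+bE.
\end{equation}
By \eqref{kpp}, every positive multiple of $E_\zeta$ is a supersolution of
\eqref{eq}.

\section{Well-posedness and the steady state}\label{s:cauchy}

\subsection{Comparison, existence and compactness}

In this subsection $f$ and $g$ are arbitrary locally Lipschitz functions that
vanish at $0$. Let $G$ be the heat kernel of $\R^2$. Integrate first in $y'$,
and bound the remaining Gaussian by its maximum on each period. This gives
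\[
\int_{\R^2}G(z-z',\tau)\,b(dx')\,dy'\le\alpha\Big(1+\frac{L}{\sqrt{\pi\tau}}\Big).
\]
For a source $F=bF_1+F_2$ with bounded continuous $F_1,F_2$, the heat
potential $DF(\cdot,t)=\int_0^tG(\cdot,t-s)*F(\cdot,s)\,ds$ therefore
satisfies
\begin{equation}\label{pot}
|DF(z,t)|\le C(t+\sqrt t\,)\big(\|F_1\|_\infty+\|F_2\|_\infty\big).
\end{equation}
On bounded time intervals, $DF$ has a modulus of continuity that depends on
$F_1,F_2$ only through these norms. Indeed, the part of the integral with
$t-s<\ep$ is $O(\sqrt\ep)$. The rest is Lipschitz in $(z,t)$, because
$(|\nabla G|+|G_\tau|)(z,\tau)\le C_\ep G(z,2\tau)$ for $\tau\ge\ep$.

We have $(\partial_t-\Delta)DF=F$, and bounded solutions of the heat equation
are determined by their initial data. So a bounded continuous $u$ with
$u(\cdot,0)=u_0$ satisfies $\N[u]=0$ for $t>0$ if and only if it is a mild
solution:
\begin{equation}\label{mild}
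u=G*u_0+D\big(bf(u)+g(u)\big).
\end{equation}

\begin{lemma}[Comparison]\label{l:cp}
Let $\underline u,\overline u$ be continuous on $\R^2\times[0,T]$, with
$\underline u$ bounded above, $\overline u$ bounded below, and
$\underline u\le\overline u$ at $t=0$. Suppose that
$\N[\underline u]\le0\le\N[\overline u]$ in the open set
$\Omega=\{\underline u>\overline u,\ 0<t<T\}$. Then
$\underline u\le\overline u$.
\end{lemma}

\begin{proof}
Both functions are bounded in $\Omega$, so $d=\underline u-\overline u$
satisfies $d_t-\Delta d\le C(b+1)d_+$ there. The function
$H=d-D\big(C(b+1)d_+\big)$ is continuous, bounded above, and nonpositive at
$t=0$. Since $H\le d$, it satisfies $H_t\le\Delta H$ wherever it is positive.
Hence $H\le0$ by the maximum principle for the heat equation. (For
distributions, mollify and consider a positive maximum of
$H-\ep(|z|^2+5t)$.) By \eqref{pot},
\[
\sup_{t\le\tau}d_+\le C'(\tau+\sqrt\tau)\sup_{t\le\tau}d_+.
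\]
So $d_+=0$ up to a fixed small time $\tau$, and we iterate.
\end{proof}

\begin{lemma}\label{l:cauchy}
{\rm(a)} Let $U(x)$ be a bounded stationary supersolution. For continuous data
$0\le u_0\le U$ there is a unique solution for $t\ge0$, and $0\le u\le U$.

{\rm(b)} Let $t_n\to-\infty$, and let $f_n\to f$, $g_n\to g$ locally
uniformly. Let $u_n$ be uniformly bounded solutions for $t>t_n$ of \eqref{eq}
with the nonlinearities $f_n,g_n$. Then a subsequence converges locally
uniformly to an entire solution of \eqref{eq}.
\end{lemma}

\begin{proof}
(a) Change $f,g$ outside $[0,\sup U]$ so that they are globally Lipschitz. By
\eqref{pot}, equation \eqref{mild} is solved by contraction on successive time
intervals of a fixed length. Lemma \ref{l:cp} gives $0\le u\le U$, so the
change has no effect. It also gives uniqueness.

(b) Formula \eqref{mild}, started at arbitrary times, shows that the $u_n$ are
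locally equicontinuous. Apply the Arzel\`a--Ascoli theorem and pass to the
limit in the sense of distributions.
\end{proof}

\subsection{The steady state}

Assume again (F1) or (F2). Put $\psi_*=1$ in case (F1) and $\psi_*=\psi_0$ in
case (F2). For a constant $M>0$, the distribution $\N[M\psi_*]$ equals
$-bf(M)$ and $M\psi_0\,(g_1(M\psi_0)-k(0,b))$, respectively. Since
$k(0,b)\ge\alpha$, the function $M\psi_*$ is a supersolution for large $M$ and
a subsolution for small $M$. In particular, Lemma \ref{l:cauchy}(a) applies to
all bounded continuous $u_0\ge0$.

\begin{lemma}\label{l:P}
There is exactly one entire solution with positive infimum. It is a periodic
function $P(x)$ of $x$ alone.
\end{lemma}

\begin{proof}
The solution with initial data $\psi_*$ stays between two positive multiples
of $\psi_*$. A limit of its time translates is an entire solution with
positive infimum. It remains to prove uniqueness, which implies invariance
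under translations in $t$, in $y$, and by $L$ in $x$. Let $u$ be any such
solution.

In case (F1) we show that $u\equiv1$. Choose $T>0$ with $E_0(\cdot,-T)\le1$
and $E_0(\cdot,T)\ge2$. If $\sigma=\inf u<1$, then $f(\sigma)>0$. So for small
$\delta>0$ the function $\underline u=\sigma+\delta(E_0-1)$ satisfies
\[
\N[\underline u]=b\,\big(\delta E_0-f(\underline u)\big)\le0\qquad(|t|\le T).
\]
Comparing it with all time translates of $u$ gives $u\ge\sigma+\delta$, a
contradiction. If $\sigma=\sup u>1$, use the supersolution
$\sigma-\delta(E_0-1)$ in the same way.

In case (F2), let $\tilde u$ be a second such solution, and suppose that
$\sigma=\inf u/\tilde u<1$. The values of $\tilde u$ lie in a compact subset of
$(0,\infty)$, and $g_1$ is strictly increasing. So for small $\delta>0$ and
every $t_0$, the function $\underline u=\sigma e^{\delta(t-t_0)}\tilde u$
satisfies
\[
\N[\underline u]=\underline u\,\big(\delta+g_1(\underline u)-g_1(\tilde u)\big)\le0
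\qquad(t_0\le t\le t_0+1).
\]
Comparison gives $u\ge\sigma e^\delta\tilde u$, a contradiction. Thus
$u\ge\tilde u$, and $u=\tilde u$ by symmetry.
\end{proof}

\section{Proof of the main results}\label{s:proof}

Fix $\theta$ and write $e=e_\theta$. By \eqref{bounds},
$K(\zeta)\ge|\zeta|^2+\alpha$ and $K(e)\le C_0:=1+\alpha+\alpha^2L^2$. Hence
the minima in \eqref{c} and \eqref{w} are positive, and they are attained at
points $\zeta$ (with $\zeta=\lambda e$ in \eqref{c}) of the set
\begin{equation}\label{B}
B=\{\zeta\,:\,|\zeta|^2+\alpha\le C_0\,\zeta\cdot e\}.
\end{equation}
This is a compact subset of $\{\zeta\cdot e>0\}$, and it is the same for all
$b\in\Lb(\alpha)$. We denote the two minima by $c_0$ and $w_0$.

\subsection{Proof of Theorem \ref{t:w}}

The set of subcritical velocities is
\[
W=\{v\in\R^2\,:\,\zeta\cdot v<K(\zeta)\ \text{ for all }\zeta\in\R^2\}.
\]
It is open and contains $0$, because $K$ is continuous and
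$K(\zeta)\ge|\zeta|^2+\alpha$. To build a subsolution with velocity
$v=(v_1,v_2)\in W$, we first correct the coordinate $x$.

\begin{lemma}\label{l:xi}
For each $v_1\in\R$ there are $p\in\R$ and $\xi\in C^{1,1}(\R)$ such that,
with $r$ as in \eqref{ric},
\[
2r\xi'-\xi''=v_1,\qquad |\xi(x)-x|\le L.
\]
Both $p$ and $\|\xi'\|_\infty$ stay bounded when $v_1$ stays bounded.
\end{lemma}

\begin{proof}
For any $p$ let $\Psi(x)=\exp(-\int_0^xr)$ as before, so that
$\Psi(x+L)=e^{-pL}\Psi(x)$. Put
\[
\omega(x)=\Psi(x)^{-2}\int_x^{x+L}\Psi^2,\qquad
\xi(x)=\frac1{\av\omega}\int_0^x\omega.
\]
The function $\omega$ is positive and periodic, and
$\omega'=2r\omega+e^{-2pL}-1$. Thus $\xi$ is increasing and fixes every point
of $L\Z$, so $|\xi(x)-x|\le L$. Also
\[
2r\xi'-\xi''=V(p):=(1-e^{-2pL})/\av\omega.
\]
By Lemma \ref{l:ex}, $V$ is continuous. Taking the mean gives
$V(p)=2\av{r\xi'}$, so $|V(p)-2p|\le2\alpha L$. Hence $V(p)=v_1$ for some $p$
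with $|2p-v_1|\le2\alpha L$. The bound on $\xi'$ follows from
$|r|\le|p|+\alpha L$.
\end{proof}

\begin{pro}\label{p:spread}
Let $u$ be a solution for $t\ge0$ with $u_0\not\equiv0$, and let $S\subset W$
be compact. Then $\sup_{z\in tS}|u(z,t)-P(x)|\to0$ as $t\to\infty$.
\end{pro}

\begin{proof}
Let $S'\subset W$ be a compact neighbourhood of $S$. Choose $\delta\in(0,1)$
so small that $\tilde b=(1-\delta)b$ satisfies
\[
K(\zeta;\tilde b)-\zeta\cdot v\ge2\delta\qquad(\zeta\in\R^2,\ v\in S').
\]
This is possible by Lemma \ref{l:ex} for bounded $\zeta$, and by
$K(\zeta;\tilde b)\ge|\zeta|^2$ for large $\zeta$. By \eqref{kpp} there is
$s_0>0$ with $f(s)\ge(1-\delta)s$ and $g(s)\ge-\delta s$ on $[0,s_0]$. In
particular $e^{-\delta t}\,G*\min(u_0,s_0)$ is a subsolution, so
$u(\cdot,1)>0$.

Let $v\in S'$. From now on $r,\psi_p,K,E_\zeta$ refer to $\tilde b$. Take $p$
and $\xi$ from Lemma \ref{l:xi} for $\tilde b$, and put
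\[
\zeta=(p,v_2/2),\qquad X=\xi(x)-v_1t,\qquad Y=y-v_2t.
\]
For a $C^{1,1}$ function $U$, the product rule and \eqref{E} give
\[
(\partial_t-\Delta-\tilde b)(E_\zeta U)=E_\zeta\,\mathcal AU,\qquad
\mathcal A:=\partial_t-\Delta+2r\,\partial_x+v_2\,\partial_y.
\]
By construction $\mathcal AX=\mathcal AY=0$. So $U=\cos(\ep X)\cos(\ep Y)$
satisfies $\mathcal AU=\ep^2(\xi'^2+1)U$. Fix $\ep\in(0,1/L]$, independent of
$v\in S'$, with $\ep^2(\xi'^2+1)\le\delta$. Define
\begin{equation}\label{Z}
Z(z,t)=e^{-\zeta\cdot(z-vt)}\,\psi_p(x)\cos(\ep X)\cos(\ep Y)
\qquad\text{if }|X|,|Y|<\frac\pi{2\ep},
\end{equation}
and $Z=0$ otherwise. Then $Z$ is continuous. Where it is positive it equals
$e^{-(K(\zeta)-\zeta\cdot v)t}E_\zeta U$, and therefore
\[
Z_t-\Delta Z\le(1-\delta)bZ-\delta Z.
\]

On the support of $Z$, the distance $|z-vt|$ is bounded uniformly in
$v\in S'$, and hence so is $Z$. Thus there is $\eta>0$, independent of $v$,
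with $\eta Z\le s_0$ everywhere and $\eta Z(\cdot,1)\le u(\cdot,1)$. The
function $\eta Z$ is a subsolution where it is positive, so Lemma \ref{l:cp}
gives $u\ge\eta Z$ for $t\ge1$. At $z=vt$ we have $|X|\le L$ and $Y=0$.
Consequently
\begin{equation}\label{low}
u(vt,t)\ge\eta\,e^{-\alpha L^2}\cos1>0\qquad(v\in S',\ t\ge1).
\end{equation}

Finally, let $t_n\to\infty$ and $z_n\in t_nS$. Choose $a_n\in L\Z\times\R$
with $|a_n-z_n|\le L$. For fixed $(z,t)$, the point $(z+a_n)/(t+t_n)$ lies in
$S'$ for large $n$. By \eqref{low}, every limit of the solutions
$u(z+a_n,t+t_n)$ has positive infimum. By Lemmas \ref{l:cauchy}(b) and
\ref{l:P}, these solutions converge to $P$ locally uniformly. Hence
$u(z_n,t_n)-P(x_n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:w}]
If $0<c<w_0$, the segment from $0$ to $ce$ lies in $W$, and Proposition
\ref{p:spread} applies. If $u_0$ has compact support, comparison with a large
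multiple of $E_\zeta$ gives
\begin{equation}\label{up}
u(z,t)\le C_\zeta\,e^{K(\zeta)t-\zeta\cdot z}\qquad\text{for each }\zeta.
\end{equation}
For a minimizer $\zeta$ in \eqref{w}, the exponent at $z=\rho e$ is
$-(\zeta\cdot e)(\rho-w_0t)$. If $c>w_0$, it tends to $-\infty$ uniformly for
$\rho\ge ct$.
\end{proof}

\subsection{Proof of Theorem \ref{t:c}}

\begin{proof}[There is no wave with speed $c<c_0$]
We have $c_0\lambda\le K(\lambda e)$ for all real $\lambda$, and $K$ is convex
by Proposition \ref{p:avg}(b). By the Hahn--Banach theorem, the linear form
$\lambda e\mapsto c_0\lambda$ extends to a form $\zeta\mapsto\zeta\cdot v_*$
that lies below $K$ on $\R^2$. Since $K>0$, we have $\sigma v_*\in W$ for
$0<\sigma<1$. So there is $v\in W$ with $v\cdot e>c$.

Suppose that $u$ is a wave with speed $c$. Its initial value is not zero,
because $\varphi(0,-\infty)>0$. Choose $a(t)\in L\Z\times\R$ with
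$|a(t)-vt|\le L$. Proposition \ref{p:spread}, with a small disc around $v$ as
$S$, gives
\[
\varphi\big(0,a(t)\cdot e-ct\big)=u(a(t),t)\to P(0)>0.
\]
This contradicts $\varphi(0,+\infty)=0$.
\end{proof}

\begin{proof}[There is a wave with each speed $c\ge c_0$]
We first make the equation linear near $u=0$. Let $\chi:\R\to[0,1]$ be smooth,
with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $n>2/\min P$ and
$s\ge0$ put
\[
f_n(s)=f(s)+\chi(ns)\big(s-f(s)\big),\qquad g_n(s)=\big(1-\chi(ns)\big)g(s),
\]
and let $c_n=c+1/n$. Then $f(s)\le f_n(s)\le s$ and $g\le g_n\le0$. For the
equation with $f_n,g_n$, the function $P$ is still a solution and each
$E_\zeta$ is still a supersolution.

Since $K(\lambda e)/\lambda\to\infty$ as $\lambda\to0$ and as
$\lambda\to\infty$, the equation $K(\lambda e)=c_n\lambda$ has two roots
$0<\lambda_1<\lambda_2$. With $s=z\cdot e-c_nt$ we have
$E_{\lambda_ie}=e^{-\lambda_is}\psi_{\lambda_i\cos\theta}(x)$. Put
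\[
\overline u=\min(P,E_{\lambda_1e}),\qquad
\underline u=E_{\lambda_1e}-AE_{\lambda_2e},
\]
where $A$ is so large that $\underline u\le1/n$. Then
$\underline u\le\overline u$, and $\underline u>0$ for large $s$. Where
$\underline u$ is positive, it satisfies the modified equation.

Solve the modified equation from time $-j$ with the data
$\overline u(\cdot,-j)$. Comparison with $\underline u$, $P$ and
$E_{\lambda_1e}$ shows that this solution lies between $\underline u$ and
$\overline u$. It also lies above every entire solution that is at most
$\overline u$. Letting $j\to\infty$ along a subsequence, we obtain the
\emph{largest} entire solution $u_n\le\overline u$ of the modified equation,
and $u_n\ge\underline u$. Maximality implies
\begin{equation}\label{inv}
u_n(z+a,t+\tau)\le u_n(z,t)\qquad\text{if }a\in L\Z\times\R\text{ and }
a\cdot e\ge c_n\tau,
\end{equation}
because $\overline u$ has this property, so that the left side is an entire
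solution below $\overline u$.

As $t\to-\infty$, we have $u_n(0,t)\le\overline u(0,t)\to0$. On the other
hand, $u_n$ is a supersolution of \eqref{eq} with $u_n(\cdot,0)\not\equiv0$.
So $u_n(0,t)\to P(0)$ as $t\to+\infty$, by comparison and Proposition
\ref{p:spread}. After a shift in time, which preserves \eqref{inv}, we have
$u_n(0,0)=P(0)/2$.

By Lemma \ref{l:cauchy}(b), a subsequence converges to an entire solution $u$
of \eqref{eq} with $u(0,0)=P(0)/2$. It satisfies the inequality in \eqref{inv}
for $a\cdot e>c\tau$, and by continuity for $a\cdot e=c\tau$. In the latter
case equality holds, as we see on replacing $(a,\tau)$ by $(-a,-\tau)$.
Therefore $u$ is nondecreasing in $t$, and
\[
u(z,t)=\varphi(x,z\cdot e-ct),\qquad
\varphi(x,s):=u\Big((x,0),\frac{x\cos\theta-s}{c}\Big),
\]
with $\varphi$ periodic in $x$.

By Proposition \ref{p:spread}, $u\to P$ locally uniformly as $t\to+\infty$.
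As $t\to-\infty$, monotonicity and Lemma \ref{l:cauchy}(b) show that $u$
converges locally uniformly to a stationary solution $u_-$ with
$u_-(0)\le P(0)/2$. Proposition \ref{p:spread} forces $u_-\equiv0$. Thus
$\varphi(x,-\infty)=P(x)$ and $\varphi(x,+\infty)=0$, uniformly in $x$.
\end{proof}

\subsection{Proof of Theorem \ref{t:opt}}

\begin{proof}
By Proposition \ref{p:avg}(a), $K(\zeta;b)\le K(\zeta;h)$ for every $\zeta$,
and the inequality is strict unless $b$ is a translate of $h$. Evaluate the
quotients in \eqref{c} and \eqref{w} for $b$ at the points that minimize them
for $h$. This gives $c^*(\theta;b)\le c^*(\theta;h)$ and
$w(\theta;b)\le w(\theta;h)$, again strictly unless $b$ is a translate of $h$.

Let $b_n\in\Lambda(\alpha)$ be mollifications of $h$ that converge to $h$. By
Lemma \ref{l:ex}, $K(\cdot;b_n)\to K(\cdot;h)$ uniformly on the compact set
$B$ of \eqref{B}, which contains all the minimizers. Hence
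$c^*(\theta;b_n)\to c^*(\theta;h)$ and $w(\theta;b_n)\to w(\theta;h)$. This
identifies the two suprema.
\end{proof}

\begin{remark}\label{r:half}
In \cite{LLM2} the two limits of Definition \ref{d:w} are written on the
half-planes $\{z\cdot e>ct\}$ and $\{z\cdot e<ct\}$. Convergence to $P$ cannot
be uniform on a half-plane, since $u(\cdot,t)$ vanishes at infinity by
\eqref{up}. This is why we use rays, in agreement with the formula for $w$ in
\cite{LLM2}. One may also ask for the critical $c$ above which $u\to0$
uniformly on $\{z\cdot e>ct\}$. This value is $c^*(\theta;b)$. For $c>c^*$ use
\eqref{up} with $\zeta=\lambda e$, and for $c<c^*$ use Proposition
\ref{p:spread} with the velocity $v\in W$, $v\cdot e>c$, found above. So
Theorem \ref{t:opt} covers this notion of spreading speed as well.
\end{remark}

\end{document}
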